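\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\intgr}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\dnw}{\mathbin{\downarrow}}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{Large free sets by lifting along a quotient map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation $(\kappa,r,\lambda)\to m$ says that each map from $[\kappa]^r$ to $[\kappa]^{<\lambda}$ admits a free set with $m$ elements. For every infinite cardinal~$\lambda$, Gillibert proved $(\lambda^{+n},n,\lambda)\to n+2$ for $n\geq1$, and Gillibert and Wehrung proved $(\lambda^{+(n-1)},r,\lambda)\to2^{\intgr{\frac12(1-2^{-r})^{-n/r}}}$ for $2\leq r<n$. We prove both relations from first principles in about a page. The set-theoretical part repeats a single step: collapse~$\kappa$ along a $\lambda$-to-one map, solve the problem in the quotient with~$\lambda^+$ in place of~$\lambda$, and lift the resulting points one at a time. This replaces both the poset calculus of Gillibert and Wehrung and the nested families of sets used later by Avil\'es and Pi\~na.
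\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

This note concerns the size of the finite free sets that a set mapping must have. Let $\kappa$ and~$\lambda$ be infinite cardinals and let $r$ be a positive integer. A subset~$H$ of~$\kappa$ is \emph{free} for a map $F\colon[\kappa]^r\to[\kappa]^{<\lambda}$ if $\xi\notin F(X)$ whenever $X\in[H]^r$ and $\xi\in H\setminus X$. One writes $(\kappa,r,\lambda)\to m$ if each such map admits a free set with $m$ elements. By a theorem of Kuratowski~\cite{Kura51}, the least~$\kappa$ with $(\kappa,r,\lambda)\to r+1$ is~$\lambda^{+r}$, the $r$-th successor of~$\lambda$.

The same cardinal yields free sets of every finite size if $r\leq3$, by work of L\'az\'ar, Hajnal, and M\'at\'e, and it does so for all~$r$ under~$\mathsf{GCH}$ (see \cite[Sections~44--46]{EHMR}). In contrast, Komj\'ath and Shelah~\cite{KoSh00} showed that for each~$n$, the relation $(\aleph_n,4,\aleph_0)\to m$ consistently fails for some finite~$m$. Mohsenipour and Shelah~\cite{MoSh18} lowered this~$m$ to a triple exponential in~$n$.

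The main results of Gillibert and Wehrung~\cite{GiWe11} are the following two positive relations, valid in $\mathsf{ZFC}$ for every infinite cardinal~$\lambda$:
\begin{align}
(\lambda^{+n},n,\lambda)&\to n+2&&(n\geq1)\,,\label{Eq:A}\\
(\lambda^{+(n-1)},r,\lambda)&\to2^{\intgr{\frac12(1-2^{-r})^{-n/r}}}&&(2\leq r<n)\,.\label{Eq:B}
\end{align}
The first comes from Gillibert's thesis~\cite{GillTh} and answers a question from~\cite{EHMR}. The proof in~\cite{GiWe11} introduces an arrow relation indexed by a poset, reduces it to join-irreducible elements, and establishes it for trees and their products. It then specializes to truncated cubes and quotes order-dimension estimates of Dushnik~\cite{Dush50} and of Hajnal and Spencer~\cite{Spen71}.

The shortest earlier route that we know goes through a theorem of Avil\'es and Pi\~na \cite[Theorem~4.1]{AvPi} on finitely many linear orders. It is stated for $\lambda=\aleph_0$, but its proof adapts to every~$\lambda$. It gives~\eqref{Eq:A} (see \cite[Lemma~5.1]{AvPi}) and, when combined with~\cite{Spen71}, also~\eqref{Eq:B}. That proof attaches an infinite set of candidates to each future point, and shrinks these sets through successive cardinalities until they become singletons.

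Our idea is to pass to a quotient of~$\kappa$ instead of to subsets of~$\kappa$. The desired statement then serves as its own induction hypothesis, and there are no sets of candidates to construct (cf. Proposition~\ref{P:Lift}). This proof is our contribution. The statement of Proposition~\ref{P:Lift} is essentially that of Avil\'es and Pi\~na, and it is implicit in \cite[Proposition~4.7]{GiWe11}. The device of absorbing $\lambda$ values of a set mapping into one value of size less than~$\lambda^+$ is classical, and it also drives the Product Lemma \cite[Lemma~4.5]{GiWe11}.

In Section~\ref{S:Free} we deduce \eqref{Eq:A} and~\eqref{Eq:B} from the finite configurations of Dushnik and of Hajnal and Spencer, which we verify directly. None of our proofs relies on a quoted result.

\section{Basic concepts}\label{S:Basic}

\subsection{Set theory}
We work in $\mathsf{ZFC}$. The symbols $[A]^r$ and $[A]^{<\lambda}$ stand for the collections of subsets of~$A$ of cardinality~$r$ and of cardinality less than~$\lambda$. Images and inverse images under a map~$f$ are written $f``X$ and $f^{-1}Y$. We put $\lambda^{+0}:=\lambda$.

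\subsection{Weights}
A \emph{weight} on a finite set~$I$ is a map $w\colon I\to\mathbb Z$. For $X\subseteq I$ and $a\in I$, we write $X<_wa$ if $w(b)<w(a)$ for all $b\in X$. The following is Dushnik's condition on linear orders~\cite{Dush50}, with ties allowed.

\begin{definition}\label{D:Sep}
Weights $w_0,\dots,w_{n-1}$ on~$I$ are \emph{$r$-separating} if for all $X\in[I]^r$ and all $a\in I\setminus X$, there is $i<n$ such that $X<_{w_i}a$.
\end{definition}

\section{Lifting along a quotient map}\label{S:Lift}

All the set theory that we need is in the next result.

\begin{proposition}\label{P:Lift}
Let $w_0,\dots,w_{n-1}$ be weights on a finite set~$I$, and let $\kappa$, $\lambda$ be infinite cardinals with $\lambda^{+i}\leq\kappa$ for each $i<n$. Then for every $F\colon[\kappa]^{<\omega}\to[\kappa]^{<\lambda}$ there is a one-to-one map $f\colon I\to\kappa$ such that
\begin{equation}\label{Eq:Avoid}
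f(a)\notin F(f``X)\quad\text{whenever }i<n\text{ and }X<_{w_i}a\,.
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on~$n$, for all~$\lambda$ at once. For $n=0$, any one-to-one map will do. Let $n>0$. As $\kappa\cdot\lambda=\kappa$, there is a map $\pi\colon\kappa\to\kappa$ all of whose fibers have cardinality~$\lambda$. For finite $Y\subseteq\kappa$, the set
\[
G(Y):=\bigcup\bigl\{\pi``F(Z)\mid Z\in[\pi^{-1}Y]^{<\omega}\bigr\}
\]
has at most~$\lambda$ elements. So the induction hypothesis applies to $\lambda^+$, $G$, and the weights $w_1,\dots,w_{n-1}$. Let $g\colon I\to\kappa$ be the map it provides. Running through~$I$ in order of nondecreasing~$w_0$, pick
\[
f(a)\in\pi^{-1}\{g(a)\}\setminus\bigcup\bigl\{F(f``X)\mid X<_{w_0}a\bigr\}\,.
\]
This is possible because finitely many sets of size less than~$\lambda$ cannot cover a fiber.

Since $\pi\circ f=g$, the map~$f$ is one-to-one. For $i=0$, condition~\eqref{Eq:Avoid} holds by construction. For $i>0$ it is inherited from~$g$, because $f(a)\in F(f``X)$ implies $g(a)\in G(g``X)$.
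\end{proof}

\begin{corollary}\label{C:Sep}
Let $n$ and~$r$ be positive integers. If an $m$-element set~$I$ carries $n$ weights that are $r$-separating, then $(\lambda^{+(n-1)},r,\lambda)\to m$ for every infinite cardinal~$\lambda$.
\end{corollary}

\begin{proof}
Put $\kappa:=\lambda^{+(n-1)}$. Extend a given map $F\colon[\kappa]^r\to[\kappa]^{<\lambda}$ by the value~$\varnothing$ on all other finite sets, and take~$f$ as in Proposition~\ref{P:Lift}. Then $f``I$ is free.
\end{proof}

\section{Large free sets}\label{S:Free}

It remains to write down the weights. Those for~\eqref{Eq:A} go back to Dushnik~\cite{Dush50}; the corresponding orders also appear in \cite[Lemma~5.1]{AvPi}.

\begin{corollary}[Gillibert]\label{C:A}
If $\lambda$ is an infinite cardinal and $n\geq1$, then $(\lambda^{+n},n,\lambda)\to n+2$.
\end{corollary}

\begin{proof}
Let $I:=\{0,\dots,n\}\cup\{*\}$. For $i\leq n$, let $w_i$ take the value~$2$ at~$i$, the value~$1$ at~$*$, and the value~$0$ elsewhere. Let $X\in[I]^n$ and $a\in I\setminus X$. If $a\neq*$, then $X<_{w_a}a$. If $a=*$, then $X$ omits some $i\leq n$, and $X<_{w_i}a$. So these $n+1$ weights are $n$-separating, and Corollary~\ref{C:Sep} applies.
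\end{proof}

The weights for~\eqref{Eq:B} are a numerical form of the lexicographic orders of Hajnal and Spencer, and the counting argument is also theirs~\cite{Spen71}.

\begin{corollary}[Gillibert and Wehrung]\label{C:B}
Let $2\leq r<n$ and set $M:=\intgr{\frac12(1-2^{-r})^{-n/r}}$. Then $(\lambda^{+(n-1)},r,\lambda)\to2^M$ for every infinite cardinal~$\lambda$.
\end{corollary}

\begin{proof}
Singletons are free, so we may assume that $M\geq1$. Each vertex~$s$ of the cube $I:=\{-1,1\}^M$ defines a weight on~$I$ by
\[
w_s(a):=\sum_{k<M}2^ks_ka_k\,.
\]
If $k$ is the largest coordinate at which $a$ and~$b$ differ, then $w_s(b)<w_s(a)$ exactly when $s_k=a_k$, because $2^k>\sum_{j<k}2^j$. Hence, for $X\in[I]^r$ and $a\in I\setminus X$, the set $\{s\in I\mid X<_{w_s}a\}$ is a face of the cube, obtained by fixing at most~$r$ coordinates to their values in~$a$.

Each such face is described by a list of $r$ pairs (coordinate, sign), with repetitions allowed. Some lists are contradictory, as $r\geq2$, so there are fewer than $(2M)^r$ such faces. Each contains at least a fraction $2^{-r}$ of the vertices. Thus the probability that $n$ independent uniformly random vertices leave one of these faces unmet is less than
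\[
(2M)^r(1-2^{-r})^n\leq1\,.
\]
Some choice of $n$ vertices therefore meets all of these faces. The corresponding weights are $r$-separating, and Corollary~\ref{C:Sep} applies.
\end{proof}

\section{The Kuratowski index}\label{S:Kur}

Although posets were not needed above, the poset result behind the original proof also follows from Proposition~\ref{P:Lift}. We recall the terminology of~\cite{GiWe11}. Write $P\dnw x:=\{u\in P\mid u\leq x\}$ for an element~$x$ of a poset~$P$. A \emph{tree} is a poset with a least element in which all these sets are chains. For finite~$P$, the relation $(\kappa,{<}\lambda)\leadsto P$ means that each $F\colon[\kappa]^{<\omega}\to[\kappa]^{<\lambda}$ admits a one-to-one map $f\colon P\to\kappa$ such that
\[
f(u)\notin F(f``(P\dnw x))\quad\text{whenever }u\leq y\,,\ x\leq y\,,\text{ and }u\nleq x\,.
\]
The following is \cite[Proposition~4.7]{GiWe11}. When the trees are chains, it says that the Kuratowski index of~$P$ is at most its order-dimension.

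\begin{corollary}
If $P$ is a finite subposet of a product of $n\geq1$ trees, then $(\lambda^{+(n-1)},{<}\lambda)\leadsto P$ for every infinite cardinal~$\lambda$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{P:Lift} to the weights $w_i(u):=\card\{v\in P\mid v_i\leq u_i\}$, for $i<n$. Given $u$, $x$, $y$ as above, pick~$i$ with $u_i\nleq x_i$. Both $u_i$ and~$x_i$ lie below~$y_i$, so $x_i<u_i$. Hence $P\dnw x<_{w_i}u$, and~\eqref{Eq:Avoid} gives the conclusion.
\end{proof}

\section{Discussion}

In the Product Lemma of~\cite{GiWe11}, each factor contributes new points, taken from a reserved part of~$\kappa$. Finite sets of these points must then be coded as single points, which is the role of the reduction to join-irreducible elements. Lifting along a quotient map moves the existing points and adds none. The set~$I$ thus never changes, and the coding, the products of posets, and the translation through order-dimension all disappear.

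The construction in~\cite{AvPi} produces a doubly indexed family of sets subject to conditions of nesting, cardinality, disjointness, and avoidance. Its first round must also secure disjointness, and its last round must produce singletons. In our proof all steps are alike, the quotient map does not depend on~$F$, and each step only picks finitely many points. The two arguments rest on the same cardinality count: on unrolling our induction, the fibers of the composite quotient maps form a nested family like theirs. Their proof is already short, and our saving over it is that this family need be neither built nor mentioned.

The question whether $(\aleph_4,4,\aleph_0)\to7$, asked in~\cite{GiWe11} and again in~\cite{MoSh18}, is beyond Corollary~\ref{C:Sep}. By Dushnik's computation~\cite{Dush50}, a $4$-separating family on seven points needs six weights, and $\aleph_4$ accommodates only five.

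\end{document}
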